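\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Beurling integers with RH and small oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

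\begin{abstract}
We construct, unconditionally, a Beurling generalized number system that satisfies the Riemann hypothesis and whose integer remainder $N(x)-\rho x$ is $O\bigl(x^{1/2-c/\sqrt{\log\log x}}\bigr)$ in mean square. Its zeta function continues past the critical line, where it obeys a bound of finite order up to a factor $\sqrt{\log\log|t|}$ in the exponent. We also show that this behavior cannot occur by chance. Almost surely, no system whose primes contain a Poisson random sequence of density $(\log x)^{-a}$, $1\le a<2$, has such a zeta function, or combines the Riemann hypothesis with a remainder $O(x^{\beta})$, $\beta<1/2$. Most primes of our example lie in geometric progressions, arranged as in R.~Kaufman's construction of Salem sets. A thin set of further primes then produces zeros on the critical line.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BDV}, F.~Broucke, G.~Debruyne, and J.~Vindas determined how irregular the integers of a Beurling generalized number system can be when its primes obey the Riemann hypothesis (RH). Their example has $\pi(x)=\Li(x)+O(\sqrt{x})$ and
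\[
 N(x)=\rho x+\Omega_{\pm}\bigl(x\exp(-c\sqrt{\log x\log\log x})\bigr).
\]
We study the opposite extreme, where the ordinary integers are expected to lie. How regular can the integers be in a system for which RH can actually be proved?

We recall the terminology \cite{Beurling,DZ}. A Beurling system is given by real numbers $1<p_1\le p_2\le\dots$ tending to infinity, called its primes. Its integers are the formal products of these primes. Their counting functions are $\pi(x)$ and $N(x)$. We write
\[
 \zeta(s)=\int_{1^-}^{\infty}x^{-s}\dif N(x)=\exp\int_1^\infty x^{-s}\dif\Pi(x),\qquad s=\sigma+\I t,
\]
where $\Pi(x)=\sum_k\pi(x^{1/k})/k$, and we put $\dif\psi(x)=\log x\dif\Pi(x)$ and $\Li(x)=\int_1^x(1-v^{-1})/\log v\dif v$. The system \emph{satisfies RH} if $\zeta(s)$ converges for $\sigma>1$ and $(s-1)\zeta(s)$ has a zero-free analytic continuation to $\sigma>1/2$.

Following T.~W.~Hilberdink \cite{Hilberdink}, one speaks of an $[\alpha,\beta]$-system if $\alpha$ and $\beta$ are the least exponents for which
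\[
 \psi(x)=x+O(x^{\alpha+\eps}),\qquad N(x)=\rho x+O(x^{\beta+\eps})
\]
hold for all $\eps>0$, with some $\rho>0$. He proved that $\max\{\alpha,\beta\}\ge1/2$; see \cite{BH} for a refinement. Broucke, Debruyne, and Sz.~Gy.~R\'ev\'esz \cite{BDR} conjectured that there is no other restriction. They confirmed this for $\beta\ge1/2$, and obtained examples with $\beta<1/2$ by assuming the classical RH. The zero-free half-plane announced in \cite{OpenAI} makes the ordinary integers an $[\alpha,0]$-system with some $\alpha\le7/8$. For systems known to satisfy RH, on the other hand, the best published estimate of which we are aware is
\begin{equation}\label{eq: Zhang}
 N(x)=\rho x+O\bigl(\sqrt{x}\exp(c(\log x)^{2/3})\bigr).
\end{equation}
It was obtained by W.-B.~Zhang \cite{Zhang} with the probabilistic method of H.~G.~Diamond, H.~L.~Montgomery, and U.~M.~A.~Vorhauer \cite{DMV}; see also \cite{BV}.

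Our main result goes below the square root by almost a power of $x$, in mean square.

\begin{theorem}\label{th: main}
There exist a Beurling generalized number system and constants $\rho,c>0$ such that
\begin{equation}\label{eq: primes}
 \pi(x)=\Li(x)+O(\sqrt{x}\log^2x)
\end{equation}
and, as $X\to\infty$,
\begin{equation}\label{eq: integers}
 \biggl(\frac1X\int_X^{2X}|N(x)-\rho x|^2\dif x\biggr)^{1/2}\ll X^{1/2-c/\sqrt{\log\log X}}.
\end{equation}
\end{theorem}

After decreasing $c$, it follows that $N(x)=\rho x+O\bigl(x^{1/2-c/\sqrt{\log\log x}}\bigr)$ outside a set of density zero, and that $\int_1^xN(v)\dif v=\rho x^2/2+O\bigl(x^{3/2-c/\sqrt{\log\log x}}\bigr)$ for all large $x$. We deduce Theorem \ref{th: main} from a statement about the zeta function. Throughout the article,
\[
 \ML(t)\coloneqq\log(|t|+16),\qquad \omega(t)\coloneqq\sqrt{\log\ML(t)}\ge1.
\]

\begin{theorem}\label{th: zeta}
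The system in Theorem \ref{th: main} can be chosen so that $(s-1)\zeta(s)$ is analytic for $\sigma\ge2/5$, has no zeros for $\sigma>1/2$, has infinitely many zeros on $\sigma=1/2$, and satisfies
\begin{equation}\label{eq: growth}
 \log\biggl|\frac{s-1}{s}\zeta(s)\biggr|\le C\max\Bigl\{\frac12-\sigma,0\Bigr\}\ML(t)\omega(t)+C\,\frac{\ML(t)}{\omega(t)},\qquad \frac25\le\sigma\le2,
\end{equation}
for some constant $C$.
\end{theorem}

The examples behind \eqref{eq: Zhang} have random primes. Our third theorem shows that random primes are incompatible with Theorem \ref{th: zeta}, and with the case $\alpha=1/2>\beta$ of the conjecture from \cite{BDR}. This is so even if they make up a vanishing proportion of the primes and all the others are chosen afterwards. We use the Poisson model, the continuous form of the scheme from \cite{DMV}.

\begin{theorem}\label{th: random}
Let $\kappa>0$ and $1\le a<2$, and let $\mathcal{Q}$ be a Poisson process on $[2,\infty)$ with intensity $\kappa(\log x)^{-a}\dif x$. Almost surely, no Beurling system whose primes include $\mathcal{Q}$ has both of the following properties:
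\begin{enumerate}
\item it satisfies RH;
\item $(s-1)\zeta(s)$ is analytic in some half-plane $\sigma>1/2-\delta$, $\delta>0$, and there $\log^+|\zeta(s)|=o\bigl((\log|t|)^{2-a/2}\bigr)$ uniformly as $|t|\to\infty$.
\end{enumerate}
In particular, almost surely no $[1/2,\beta]$-system with $\beta<1/2$ has $\mathcal{Q}$ among its primes.
\end{theorem}

Both the construction and the obstruction come from a positivity property of the kind introduced by A.~Weil \cite{Weil}. If $\zeta$ satisfies RH and has finite order beyond the critical line, then $\Re\zeta'/\zeta(s)\ge-C\log|t|$ for $\sigma>1/2$ and large $|t|$. Smoothed versions of the sums
\[
 \sum_{p\le t^{1/2}}\frac{\log p}{\sqrt p}\cos(t\log p)
\]
are then at most a constant times $\log t$ for \emph{every} large $t$. This is a bounded number of standard deviations, and random primes exceed it.

We therefore need primes whose exponential sums are better than random. We take their logarithms in arithmetic progressions with differences close to $1/\ell$, where $\ell$ runs over the ordinary primes. Roughly, such a progression is felt at height $t$ only if $\ell$ divides an integer $n$ near $t/2\pi$. The inequality $\sum_{\ell\mid n}\log\ell\le\log n$ then gives a bound without exceptions. This use of prime denominators is borrowed from R.~Kaufman's construction of Salem sets \cite{Kaufman}.

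The second step converts this bound into zeros. We show that adding $O(x^{3/4})$ primes up to $x$ yields a zeta function with RH and the growth \eqref{eq: growth}. Here we use smoothed Hadamard factors like those of Gonek, Hughes, and Keating \cite{GHK}, and the replacement of a measure by unit masses at centers of mass, familiar from the approximation of subharmonic functions \cite{Yulmukhametov}. The additional primes are sampled as in \cite{BV}. Section \ref{sec: setup} gives an overview, Sections \ref{sec: progressions}--\ref{sec: discretization} contain the construction, and Section \ref{sec: random} proves Theorem \ref{th: random}.

We stress that Theorem \ref{th: main} does not settle the following case of the conjecture from \cite{BDR}.

\begin{problem}
Construct unconditionally a $[1/2,\beta]$-system with $\beta<1/2$.
\end{problem}

We fall short of this in two ways. The saving in \eqref{eq: integers} is not a fixed power, because of a factor $\omega(t)$ caused by the endpoints of the progressions. Moreover, \eqref{eq: integers} does not hold pointwise for our system (Remark \ref{rem: jumps}).

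\section{Setup and overview of the construction}\label{sec: setup}

We work with the variable $u=\log x$. The letter $\ell$ always denotes an ordinary prime with $\ell\ge17$. Let $M_\ell$ be the power of $2$ determined by
\begin{equation}\label{eq: M}
 M_\ell/2<\log\log\ell\le M_\ell,\qquad\text{and put}\qquad\lambda_\ell\coloneqq M_\ell\,\ell.
\end{equation}
The function $d_*(u)\coloneqq\e^u/u-\e^{3u/4}$ has a zero $u_*\in(8,9)$ and increases to infinity on $[u_*,\infty)$. Define $u_\ell>u_*$ and a step function $d$ by
\[
 d_*(u_\ell)=\sum_{\ell'\le\ell}\lambda_{\ell'},\qquad d(u)\coloneqq\sum_{u_\ell\le u}\lambda_\ell.
\]
By Chebyshev's estimates the first sum is $\asymp M_\ell\ell^2/\log\ell$, so that
\begin{equation}\label{eq: u ell}
 u_\ell\asymp\log\ell,\qquad\e^{u_\ell}\asymp M_\ell\,\ell^2.
\end{equation}
The functions $d$ and $d_*$ agree at each $u_\ell$, and the next jump of $d$ is $O(\lambda_\ell)$. Hence
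\begin{equation}\label{eq: d}
 d(u)=\frac{\e^u}{u}-\e^{3u/4}+O(\e^{2u/3}),\qquad u\ge u_*.
\end{equation}

Let the $\theta_\ell$ be independent and uniformly distributed in $[0,1]$. Most of our primes will be the members of the multiset
\[
 \MP_0\coloneqq\Bigl\{\exp\Bigl(u_\ell+\frac{k+\theta_\ell}{\lambda_\ell}\Bigr):\ \ell\ge17,\ k=0,1,2,\dots\Bigr\}.
\]
Only one random variable is attached to each infinite progression. There are at most $\int_0^ud(v)\dif v+O(\e^{u/2})\ll\e^u$ members of $\MP_0$ up to $\e^u$. For $\sigma>1$ we may thus write
\begin{equation}\label{eq: Phi}
 \sum_{p\in\MP_0}p^{-s}=\int_0^\infty\e^{-su}d(u)\dif u+\Phi(s),
\end{equation}
where
\begin{equation}\label{eq: Y}
 \Phi(s)=\sum_\ell Y_\ell(s),\qquad Y_\ell(s)\coloneqq\e^{-su_\ell}\biggl(\frac{\e^{-s\theta_\ell/\lambda_\ell}}{1-\e^{-s/\lambda_\ell}}-\frac{\lambda_\ell}{s}\biggr).
\end{equation}
The first ingredient is the bound that random primes lack.

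\begin{proposition}\label{prop: progressions}
Almost surely, $\Phi$ extends analytically to $\sigma>1/3$ and satisfies
\begin{align}
 \Phi(s)&\ll\ML(t)/\omega(t),\qquad\Phi'(s)\ll\ML(t)\omega(t) &&(\sigma\ge1/2),\label{eq: Phi half}\\
 \Phi(s)&\ll\sqrt{\ML(t)} &&(\sigma\ge4/5).\label{eq: Phi right}
\end{align}
\end{proposition}

We have no useful bound for $\e^{\Phi}$ to the left of the critical line. The second ingredient replaces it by a function that has zeros on that line and moderate growth beyond it. We state it in the variable $z=s-1/2$. Call a function on the strip $1<\Re z<2$ \emph{absorbable} if it has the form $\int_0^\infty\e^{-zu}h(u)\dif u$, with $h$ real, measurable, and $O(\e^{u/6})$.

\begin{proposition}\label{prop: zeros}
Let $\mu$ be a real measure on $[1,\infty)$ such that $f(z)=\int\e^{-zu}\dif\mu(u)$ converges absolutely for $\Re z>1/2$. Suppose that $f$ extends analytically to $\Re z\ge0$, with
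\[
 f(z)\ll\ML(t)/\omega(t),\qquad f'(z)\ll\ML(t)\omega(t)\qquad(\Re z\ge0,\ t=\Im z).
\]
Then there is an analytic function $Z$ on $|\Re z|<2$, with infinitely many zeros on $\Re z=0$ and none for $\Re z>0$, and a branch of $\log Z$ on $0<\Re z<2$, such that:
\begin{enumerate}
\item[(a)] $\log Z-f$ is absorbable;
\item[(b)] $\log Z(z)\ll\ML(t)/\omega(t)+\log(2+1/\Re z)$ for $0<\Re z<2$;
\item[(c)] $\log|Z(z)|\le C|\Re z|\,\ML(t)\omega(t)+C\ML(t)/\omega(t)$ for $|\Re z|\le1$.
\end{enumerate}
\end{proposition}

An absorbable function changes the density of the numbers $\log p$ by $O(\e^{2u/3})$. This is smaller than the deficit $\e^{3u/4}$ left in \eqref{eq: d}, so it can be realized by adding primes. These are sparse enough to be chosen at random without harm in $\sigma\ge2/5$.

\section{The contribution from the progressions}\label{sec: progressions}

\subsection{A lemma on random series}
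In the following lemma, $B(t)$ is any function that is bounded below by a positive constant and satisfies $B(t')\ll B(t)$ for $|t-t'|\le1$.

\begin{lemma}\label{lem: random series}
Let $\sigma_0<\sigma_1<2$. Let $X_n$ be independent random analytic functions on $\sigma_0<\sigma<3$ with mean zero, such that $|X_n(s)|\le b_n(1+|t|)$ for constants $b_n$ with $\sum b_n^2<\infty$. Then $X=\sum X_n$ almost surely converges locally uniformly.

Fix $j\in\{0,1\}$. Suppose that, for each $s$ with $\sigma_1\le\sigma\le2$, there are deterministic bounds $|X_n^{(j)}(s)|\le c_n(s)$ and a deterministic set of indices $\mathcal{A}=\mathcal{A}(s)$ with
\[
 \sum_{n\in\mathcal{A}}c_n(s)+\biggl(\ML(t)\sum_{n\notin\mathcal{A}}c_n(s)^2\biggr)^{1/2}\ll B(t).
\]
Then, almost surely, $X^{(j)}(s)\ll B(t)$ for $\sigma_1\le\sigma\le2$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of analytic functions on the strip that are square integrable with respect to $(1+|t|)^{-4}\dif\sigma\dif t$. In it the $X_n$ are independent, centered, and of norm $O(b_n)$, so the series converges almost surely. Convergence in this space is locally uniform. The mean value property and Cauchy's estimates also give $X^{(j+1)}(s)\ll(1+|t|)^2$ for $\sigma_1\le\sigma\le2$.

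It is therefore enough to bound $X^{(j)}$ on a grid of mesh $(k+1)^{-2}$ in each region $k\le|t|\le k+1$, $k\ge0$. Such a grid has $O((k+1)^4)$ points. Apply Hoeffding's inequality \cite{Hoeffding} to real and imaginary parts. At a given point, the event
\[
 \biggl|\sum_{n\notin\mathcal{A}}X_n^{(j)}(s)\biggr|>5\biggl(\ML(t)\sum_{n\notin\mathcal{A}}c_n(s)^2\biggr)^{1/2}
\]
has probability at most $4\e^{-25\ML(t)/4}\le4(k+1)^{-6}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{A single progression}
The functions $Y_\ell$ are analytic for $\sigma>0$, and integration over $\theta_\ell$ shows that they have mean zero. Given $t$, put
\[
 \Delta(n)\coloneqq1+|t-2\pi n|,
\]
and let $n_\ell$ be a \emph{non-zero} multiple of $\lambda_\ell$ that minimizes $\Delta$. We claim that
\begin{equation}\label{eq: single}
 Y_\ell^{(j)}(s)\ll(\log\ell)^j\,\e^{-\sigma u_\ell}\frac{\lambda_\ell}{\Delta(n_\ell)},\qquad j=0,1,\quad\frac13\le\sigma\le3.
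\end{equation}
Let $1/4\le\sigma\le4$ and $v=s/\lambda_\ell$, so that $0<\Re v<1$. The parenthesis in \eqref{eq: Y} is $\e^{-\theta_\ell v}/(1-\e^{-v})-1/v$. If $|\Im v|\le\pi$, it is bounded and $\Delta(n_\ell)\asymp\lambda_\ell$. If $|\Im v|>\pi$, then
\[
 |1-\e^{-v}|\gg\dist(v,2\pi\I\Z)\gg\Delta(n_\ell)/\lambda_\ell,\qquad|1/v|<1\ll\lambda_\ell/\Delta(n_\ell).
\]
In both cases the parenthesis is $O(\lambda_\ell/\Delta(n_\ell))$. By Cauchy's estimate, so is its derivative in $s$ when $1/3\le\sigma\le3$. This proves \eqref{eq: single}.

The same two cases show that $\lambda_\ell/\Delta(n_\ell)\ll1+|t|$. Hence $Y_\ell(s)\ll\ell^{-2/3}(1+|t|)$ by \eqref{eq: u ell}, and Lemma \ref{lem: random series} applies with $\sigma_0=1/3$. This gives the continuation of $\Phi$.

Both $\Phi$ and $\Phi'$ are bounded for $\sigma\ge2$ by \eqref{eq: Phi}, so we assume $\sigma\le2$ from now on. For $\sigma\ge4/5$ we have $Y_\ell(s)\ll M_\ell^{1/5}\ell^{-3/5}$, which is square summable. The lemma with $\mathcal{A}=\varnothing$ yields \eqref{eq: Phi right}.

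\subsection{Summation over the progressions}
It remains to prove \eqref{eq: Phi half}. For $\sigma\ge1/2$, \eqref{eq: u ell} and \eqref{eq: single} give
\[
 Y_\ell^{(j)}(s)\ll c_\ell\coloneqq\frac{\sqrt{M_\ell}\,(\log\ell)^j}{\Delta(n_\ell)}.
\]
Put $\eta_0=\ML/\omega^2$ and $\eta_1=\ML$. Unique factorization in $\Z$ enters through the standard bounds
\begin{equation}\label{eq: divisors}
 \sum_{\ell\mid n}(\log\ell)^j\ll\eta_j(n),\qquad n\neq0,\quad j=0,1.
\end{equation}
We take $\mathcal{A}=\{\ell:\Delta(n_\ell)\le\e^{3M_\ell}\}$, and we group the primes $\ell$ according to the values $M=M_\ell$ and $n=n_\ell$. Note that $M$ is a power of $2$ and that both $M$ and $\ell$ divide $n$.

If $\ell\in\mathcal{A}$, then $2\pi\ell\le2\pi|n_\ell|\le|t|+(\log\ell)^6$ by \eqref{eq: M}. It follows that $\ell$ and $n_\ell$ are $O(1+|t|)$, and that $M_\ell\ll\omega(t)^2$. By \eqref{eq: divisors},
\[
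 \sum_{\ell\in\mathcal{A}}c_\ell\ll\eta_j(t)\sum_{M\ll\omega(t)^2}\sqrt M\sum_{\substack{n\in M\Z\\ \Delta(n)\le\e^{3M}}}\frac1{\Delta(n)}\ll\eta_j(t)\,\omega(t).
\]
Here the inner sum is $\ll1+M^{-1}\log\e^{3M}\ll1$. This is the purpose of the factor $M_\ell$ in \eqref{eq: M}.

For the other primes we use $\ML(n)\le\ML(t)+\log\Delta(n)$, which implies $\eta_j(n)\ll\eta_j(t)\Delta(n)^{1/2}$. Since $\log\ell\le\e^{M_\ell}$, we get from \eqref{eq: divisors} that
\[
 \sum_{\ell\notin\mathcal{A}}c_\ell^2\ll\eta_j(t)\sum_MM\e^M\sum_{\Delta(n)>\e^{3M}}\Delta(n)^{-3/2}\ll\eta_j(t)\sum_MM\e^{-M/2}\ll\eta_j(t).
\]
Finally, $(\ML\eta_j)^{1/2}\le\eta_j\omega=\ML\omega^{2j-1}$. Lemma \ref{lem: random series} with $B=\ML\omega^{2j-1}$ gives \eqref{eq: Phi half}, and Proposition \ref{prop: progressions} is proved.

\section{The zeros}\label{sec: zeros}

This section proves Proposition \ref{prop: zeros}. We fix a smooth even function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. We continue to write $t=\Im z$.

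\subsection{The elementary factor}
For $\Re z>0$ let
\[
 g(z)\coloneqq-\int_0^\infty(1-\chi(u))\,\e^{-zu}\,\frac{\mathrm{d}u}{u}.
\]
On each vertical line in this half-plane, $g$ is a Schwartz function. Integration by parts gives $g'(z)=k(z)/z$, where $k(z)=-\int_0^\infty\chi'(u)\e^{-zu}\dif u$ is entire, $k(0)=1$, and
\begin{equation}\label{eq: k}
 k(z)\ll_m\e^{-\Re z/2}(1+|t|)^{-m}\qquad(\Re z\ge-2,\ m\ge0).
\end{equation}
Thus $g(z)-\log z$ extends to an entire function. Consequently $G\coloneqq\e^g$ is entire, with a simple zero at $0$ and no other zero. Integrating $g'$ horizontally, we see that $g$ extends to $|t|\ge1$, $\Re z\ge-2$, and obeys the bound \eqref{eq: k} there. We shall need the inequality
\begin{equation}\label{eq: reflection}
 \log|G(z)|\le\log|G(\delta+\I t)|+\frac{C\delta}{1+t^2},\qquad|\Re z|\le\delta\le1.
\end{equation}
For $|t|\ge1$ it follows from the bound on $g'$. For $|t|\le1$ it holds because $|z|\le|\delta+\I t|$ and $g(z)-\log z$ is entire.

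\subsection{Placing the zeros}
Let $K\ge1$ be a large constant, and set
\[
 w_0(y)\coloneqq K\log(16+y^2)\sqrt{\log\log(16+y^2)},\qquad w(y)\coloneqq w_0(y)+\frac1\pi\Re f'(\I y).
\]
By the hypothesis on $f'$, we have $w_0/2\le w\le2w_0$ when $K$ is large enough. The function $w$ is even, and it will be the density of the zeros.

Divide $\R$ into consecutive intervals $I_n$ with $\int_{I_n}w=1$, taking $0$ as an endpoint, and let $\gamma_n=\int_{I_n}yw(y)\dif y$. There are $O_K(\ML(y)\omega(y))$ points $\gamma_n$ in $[y,y+1]$. Therefore
\[
 Q(z)\coloneqq\prod_nG(z-\I\gamma_n)
\]
is analytic for $\Re z>-2$, and its zeros are the points $\I\gamma_n$. For $\Re z>0$ we take $\log Q(z)=\sum_ng(z-\I\gamma_n)$.

Let $S$ be the primitive of $\sum_n\delta_{\gamma_n}-w(y)\dif y$ with $S(0)=0$, and let $S_1(y)=\int_0^yS$. Then $|S|\le1$. By the choice of $I_n$ and $\gamma_n$, both $S$ and $S_1$ vanish at the endpoints of every $I_n$. The function $S_1$ is even, and for $y\in I_n$
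\begin{equation}\label{eq: S1}
 |S_1(y)|\le|I_n|\ll\frac1{K\ML(y)},
\end{equation}
with an absolute constant.

\begin{lemma}\label{lem: log Q}
For $\Re z>0$ we have $\log Q=f+f_0+R$, where $f_0$ is bounded and absorbable, and
\begin{equation}\label{eq: R}
 R(z)=\I\int_\R g'(z-\I y)S(y)\dif y=-\int_\R g''(z-\I y)S_1(y)\dif y.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts shows that $\log Q(z)-\int g(z-\I y)w(y)\dif y$ equals both expressions in \eqref{eq: R}. We evaluate the integral using
\[
 w(y)=w_0(y)+\frac{f'(\I y)+f'(-\I y)}{2\pi}.
\]
As $w_0''$ is integrable, two integrations by parts give
\[
 f_0(z)\coloneqq\int_\R g(z-\I y)w_0(y)\dif y=\int_0^\infty\frac{1-\chi(u)}{u^3}\,\e^{-zu}\int_\R w_0''(y)\cos(uy)\dif y\dif u.
\]
This is bounded and absorbable.

The term $f'(-\I y)$ contributes nothing. Indeed, the integral of $g(z+v)f'(v)$ over $\Re v=0$ may be moved arbitrarily far to the right, where it tends to zero.

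For the term $f'(\I y)$, suppose first that $\Re z>1$. Move the integral of $g(z-v)f'(v)$ to the line $\Re v=1$ and insert $f'(v)=-\int u\e^{-vu}\dif\mu(u)$. Fourier inversion gives
\[
 \frac1{2\pi\I}\int_{1-\I\infty}^{1+\I\infty}g(z-v)f'(v)\dif v=\int(1-\chi(u))\e^{-zu}\dif\mu(u)=f(z),
\]
since $\chi$ vanishes on the support of $\mu$. By analytic continuation, this term contributes $f(z)$ whenever $\Re z>0$.
\end{proof}

The first formula in \eqref{eq: R} and \eqref{eq: k} give $R(z)\ll\log(2+1/\Re z)$. Thus $Q$ has property (b). It also has property (c). To see this, apply \eqref{eq: reflection} to every factor, with $\delta=\max\{|\Re z|,1/(\ML(t)\omega(t))\}$. We obtain
\[
 \log|Q(z)|\le\log|Q(\delta+\I t)|+O_K\bigl(\delta\ML(t)\omega(t)\bigr),
\]
and the first term on the right is $O_K(\ML(t)/\omega(t))$ by (b).

\subsection{The remainder}
The term $R$ need not be absorbable, and we correct it with further factors. Until $K$ is fixed below, the implied constants do not depend on $K$.

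For $j\ge8$ put $L=L_j=2^j$ and
\[
 B_j\coloneqq\{y\in\R:\ L/2<50\ML(y)\le L\}.
\]
These symmetric sets partition $\R$. On $B_j$ we have $\e^{L/100}-16<|y|<\e^{L/50}$, and $S_1(y)\ll1/(KL)$ by \eqref{eq: S1}. The functions $a_j(u)\coloneqq\int_{B_j}S_1(y)\e^{\I uy}\dif y$ are real and $O(\e^{L/50})$. The second formula in \eqref{eq: R} reads
\[
 R(z)=\sum_j\int_0^\infty u(1-\chi(u))\,a_j(u)\,\e^{-zu}\dif u.
\]
Let $\phi_L(u)=u(1-\chi(u))\chi(u/L)$ for $u\ge0$ and $\phi_L(u)=0$ for $u<0$. Define
\[
 H_j(z)\coloneqq\int_0^\infty\phi_L(u)\,a_j(u)\,\e^{-zu}\dif u.
\]
In passing to $H_j$ we have only altered the integrand for $u\ge L_j/2$. Since
\begin{equation}\label{eq: sum}
 \sum_{L_j\le2u}\e^{L_j/50}\ll\e^{u/25},
\end{equation}
the function $R-\sum_jH_j$ is absorbable.

We have $\|\phi_L\|_1\ll L^2$ and $\|\phi_L^{(m)}\|_1\ll_m1$ for $m\ge2$. The Fourier transform of $\phi_L$ is therefore $\ll_m\min\{L^2,|y|^{-m}\}$ for each $m\ge2$, and has $L^1$ norm $O(L)$. On the imaginary axis, $H_j$ is the convolution of this transform with the restriction of $S_1$ to $B_j$. Hence
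\begin{equation}\label{eq: H}
 \sup_y|H_j(\I y)|\ll\frac1K,\qquad\int_\R|H_j(\I y)|\dif y\ll\e^{L/50},\qquad H_j(\I y)\ll\e^{-3L}\quad\bigl(|y|\le\tfrac12\e^{L/100}\bigr).
\end{equation}
The Laplace transform of an integrable function on $(0,\infty)$ is bounded on $\Re z\ge0$ by its supremum on the imaginary axis. So the first bound holds throughout $\Re z\ge0$.

We would like to multiply $Q$ by $\e^{-H_j}$, but this function may grow too fast for $\Re z<0$. We truncate it instead. Expanding the exponential gives $\e^{-H_j(z)}-1=\int_0^\infty b_j(u)\e^{-zu}\dif u$ for $\Re z\ge0$, with $b_j$ real and integrable. Define the entire function
\[
 V_j(z)\coloneqq1+\int_0^\infty\chi(u/L)\,b_j(u)\,\e^{-zu}\dif u.
\]
Put $\Xi(z)=(2\pi)^{-1}\int_\R\chi(u)\e^{-zu}\dif u$, so that $\Xi(z)\ll_m\e^{|\Re z|}(1+|t|)^{-m}$. By Fourier inversion,
\[
 V_j(z)-1=\int_\R\bigl(\e^{-H_j(\I y)}-1\bigr)\,L\,\Xi\bigl(L(z-\I y)\bigr)\dif y.
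\]
Together with \eqref{eq: H}, this shows that $\int|V_j(\I y)-1|\dif y\ll\e^{L/50}$ and
\begin{equation}\label{eq: V}
 V_j(z)-1\ll
 \begin{cases}
 \e^{L|\Re z|}/K&\text{for all }z,\\
 1/K&\text{for }\Re z\ge0,\\
 \e^{-L}&\text{for }|\Re z|\le2,\ |t|\le\frac14\e^{L/100}.
 \end{cases}
\end{equation}
The second bound follows from the first one on the imaginary axis. For the third, split the integral at $|y|=\frac12\e^{L/100}$.

Now put $U_j\coloneqq\e^{H_j}V_j-1=\e^{H_j}(V_j-\e^{-H_j})$. We fix $K$ so large that $|H_j|$, $|V_j-1|$, and $|U_j|$ are at most $1/2$ on $\Re z\ge0$, for every $j$. Then $V_j$ has no zeros there, and $H_j+\log V_j=\log(1+U_j)$ with principal logarithms.

By construction, $U_j$ is the Laplace transform of a real integrable function supported in $[L/2,\infty)$, and $\int|U_j(\I y)|\dif y\ll\e^{L/50}$. By Fourier inversion, each power $U_j^n$ is then the transform of a real function that is supported in $[L/2,\infty)$ and is $O(2^{-n}\e^{L/50})$. Summing the logarithmic series and using \eqref{eq: sum}, we conclude that $\sum_j(H_j+\log V_j)$ is absorbable.

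We can now define
\[
 Z\coloneqq Q\prod_{j\ge8}V_j.
\]
By \eqref{eq: V} the product converges locally uniformly in $|\Re z|<2$. The function $Z$ vanishes at every $\I\gamma_n$, and it has no zeros with $\Re z>0$. Property (a) follows from
\[
 \log Z-f=f_0+\Bigl(R-\sum_jH_j\Bigr)+\sum_j(H_j+\log V_j).
\]
For a given $z$, the factors $V_j$ with $|t|\le\frac14\e^{L_j/100}$ contribute $O(1)$ to (b) and (c). The remaining indices satisfy $L_j\ll\ML(t)$, so there are $O(\log\ML(t))$ of them. By \eqref{eq: V} they contribute $O(\log\ML(t))$ to (b), and at most $O(|\Re z|\ML(t)+\log\ML(t))$ to (c). As $Q$ has both properties, so does $Z$. This proves Proposition \ref{prop: zeros}.

\section{Discretization: proof of Theorems \ref{th: main} and \ref{th: zeta}}\label{sec: discretization}

\subsection{The additional primes}
Fix values of the $\theta_\ell$ for which Proposition \ref{prop: progressions} holds. By \eqref{eq: Phi}, the function $f(z)=\Phi(1/2+z)$ satisfies the hypotheses of Proposition \ref{prop: zeros}. We obtain $Z$ and a real function $h(u)\ll\e^{u/6}$ with
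\begin{equation}\label{eq: Z and Phi}
 \log Z(s-1/2)=\Phi(s)+\int_0^\infty\e^{-su}\e^{u/2}h(u)\dif u,\qquad\frac32<\sigma<\frac52.
\end{equation}
The density that is still missing is
\[
 m(u)\coloneqq\frac{\e^u-1}{u}+\e^{u/2}h(u)-d(u)-\frac14d(u/2),
\]
where the last term accounts for the squares of the members of $\MP_0$. By \eqref{eq: d} we have $m(u)=\e^{3u/4}+O(\e^{2u/3})$. So $m$ is positive on $[v_0,\infty)$ for some $v_0\ge1$.

Define $v_0<v_1<\dots$ by $\int_{v_{n-1}}^{v_n}m=1$. As in \cite{BV}, choose independent random numbers $q_n$ such that $\log q_n$ has density $m$ on $[v_{n-1},v_n]$. Then $q_n\asymp n^{4/3}$, and $X_n(s)\coloneqq q_n^{-s}-\E q_n^{-s}$ is $O(n^{-0.52})$ for $\sigma>0.39$. By Lemma \ref{lem: random series} with $\mathcal{A}=\varnothing$, we may fix the $q_n$ so that $X=\sum X_n$ is analytic for $0.39<\sigma<3$ and is $O(\sqrt{\ML(t)})$ for $2/5\le\sigma\le2$.

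Our system has as its primes the members of $\MP_0$ together with the $q_n$. Let $W_0(s)$ be the contribution to $\log\zeta(s)$ of the powers $p^k$ with $p\in\MP_0$, $k\ge3$, and of the powers $q_n^k$ with $k\ge2$. It is analytic and bounded for $\sigma>0.39$. Recall that
\[
 \log\frac{s}{s-1}=\int_0^\infty\e^{-su}\,\frac{\e^u-1}{u}\dif u.
\]
Using \eqref{eq: Phi} at $s$ and at $2s$, together with \eqref{eq: Z and Phi}, we find for $3/2<\sigma<5/2$ that
\begin{equation}\label{eq: factorization}
 \zeta(s)=\frac{s}{s-1}\,Z(s-1/2)\,\e^{W(s)},
\end{equation}
where
\[
 W(s)\coloneqq\frac12\Phi(2s)+X(s)+W_0(s)-\int_0^{v_0}\e^{-su}m(u)\dif u.
\]
The function $W$ is analytic for $0.39<\sigma<3$. By \eqref{eq: Phi right}, it is $O(\sqrt{\ML(t)})$ for $2/5\le\sigma\le2$.

Formula \eqref{eq: factorization} thus continues $\zeta$ to $\sigma\ge2/5$ and gives the assertions about its zeros. The residue at $1$ is $\rho=Z(1/2)\e^{W(1)}$, which is positive because $\log Z$ and $W$ are real on the real axis. The bound \eqref{eq: growth} follows from part (b) of Proposition \ref{prop: zeros} when $\sigma-1/2\ge1/(\ML(t)\omega(t))$, and from part (c) otherwise. Hence the system has the properties listed in Theorem \ref{th: zeta}. It remains to verify \eqref{eq: primes} and \eqref{eq: integers}.

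\subsection{The prime counting function}
The Mellin--Stieltjes transform of $\Pi-\Li$ is $A(s)=\log Z(s-1/2)+W(s)$. By part (b), we can move Perron's integral for the primitive of $\Pi-\Li$ to the line $\sigma=1/2+1/\log x$. There $A(s)\ll\ML(t)+\log\log x$, and so
\begin{align*}
 \int_x^{x+1}(\Pi(v)-\Li(v))\dif v&=\frac1{2\pi\I}\int A(s)\,\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\dif s\\
 &\ll\sqrt x\int_\R(\ML(t)+\log\log x)\min\Bigl\{\frac1{|s|},\frac{x}{|s|^2}\Bigr\}\dif t\ll\sqrt x\log^2x.
\end{align*}
Since $\Pi$ is non-decreasing and $\Pi(x)-\pi(x)\ll\sqrt x$, this proves \eqref{eq: primes}.

\subsection{The integer counting function}
Let $r(u)=\e^{-u/2}(N(\e^u)-\rho\e^u)$ for $u\ge0$. Its Laplace transform, in the variable $z=s-1/2$, is
\[
 F(z)=\frac{\zeta(s)}{s}-\frac{\rho}{s-1}.
\]
This function is analytic for $\Re z\ge-1/10$. By \eqref{eq: growth}, it is $O(\exp(C'\ML(t)\omega(t)))$ there, and it is $O((1+|t|)^{-3/4})$ for $\Re z\ge0$. By the Paley--Wiener theorem, $r$ is square integrable and has Fourier transform $F(\I t)$.

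For $T\ge2$ write $r=r_1+r_2$, where $r_1$ has Fourier transform $F(\I t)\e^{-t^2/T^2}$. Plancherel's theorem gives
\[
 \|r_2\|_2^2\ll\int_\R(1+|t|)^{-3/2}\min\{1,t^4/T^4\}\dif t\ll T^{-1/2}.
\]
In the inversion integral for $r_1$ we move to the line $\Re z=-1/10$. Treating $|t|\le T^2$ and $|t|>T^2$ separately, we get
\[
 r_1(u)=\frac1{2\pi\I}\int F(z)\,\e^{z^2/T^2+zu}\dif z\ll\exp\Bigl(-\frac u{10}+C''\ML(T)\omega(T)\Bigr).
\]
Choose $\log T=c_1\log X/\sqrt{\log\log X}$, with $c_1>0$ small. Then $r_1(u)\ll X^{-1/20}$ for $u\ge\log X$, and therefore
\[
 \frac1X\int_X^{2X}|N(x)-\rho x|^2\dif x\ll X\int_{\log X}^{\log2X}|r(u)|^2\dif u\ll XT^{-1/2}.
\]
This is \eqref{eq: integers} with $c=c_1/4$. Theorems \ref{th: main} and \ref{th: zeta} are proved.

\begin{remark}\label{rem: jumps}
For this system the mean in \eqref{eq: integers} cannot be dropped. Take $j$ factors among the first $\lambda_\ell$ terms of the progression belonging to $\ell$. This gives at least $\lambda_\ell^j/j!$ integers but at most $j\lambda_\ell$ distinct values, all between $\e^{ju_\ell}$ and $\e^{j(u_\ell+1)}$. With $j=\lfloor u_\ell/\log u_\ell\rfloor$, we see from \eqref{eq: u ell} that $N$ has jumps of size at least $\sqrt x\exp(-C\sqrt{\log x\log\log x})$ at arbitrarily large $x$.
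\end{remark}

\section{Random primes: proof of Theorem \ref{th: random}}\label{sec: random}

Put $b=2-a/2>1$. Fix a smooth even function $\Psi\ge0$ that is supported in $[-1,1]$, is positive on $[-1/2,1/2]$, and has Fourier transform $\widehat\Psi\ge0$. For a Beurling system and $L\ge1$, set
\[
 J_L(t)\coloneqq\int_1^\infty x^{-1/2}\cos(t\log x)\,\Psi\Bigl(\frac{\log x}{L}\Bigr)\dif\psi(x).
\]
We bound $J_L$ from above using properties (1) and (2), and from below using $\mathcal{Q}$.

\subsection{The upper bound}
Suppose that (1) and (2) hold, and let $\eps>0$. Write $A(s)=-\zeta'(s)/\zeta(s)-1/(s-1)$. We use Landau's lemma \cite[Lemma 6.3]{MV}. It states that, on a smaller concentric disc, the logarithmic derivative of an analytic function differs from the sum of $1/(s-\varrho)$ over its nearby zeros $\varrho$ by $O(\log M)$. Here $M$ is the ratio of the maximum modulus to the modulus at the center. Apply this to $(s-1)\zeta(s)$ on the disc with center $2+\I t$ and radius $(3+\delta)/2$. We get
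\[
 A(s)=-\sum_\varrho\frac1{s-\varrho}+O\bigl(\eps\ML(t)^b\bigr)+O_\eps(1),\qquad\frac12<\sigma\le2.
\]
By Jensen's formula the sum has $O(\ML(t)^b)$ terms, and by RH each term has positive real part. So $\Re A(s)\le C\eps\ML(t)^b+O_\eps(1)$, with $C$ independent of $\eps$. The identity
\[
 \int_1^\infty x^{-s}\,\Psi\Bigl(\frac{\log x}{L}\Bigr)(\mathrm{d}\psi(x)-\mathrm{d}x)=\frac L{2\pi}\int_\R\widehat\Psi(Ly)A(s-\I y)\dif y
\]
holds for $\sigma>1$ by Fourier inversion, and for $\sigma>1/2$ by analytic continuation. Take real parts and let $\sigma\to1/2$. The integral against $\mathrm{d}x$ is $O(\e^L/|t|)$, so
\begin{equation}\label{eq: upper}
 J_L(t)\le C'\eps\ML(t)^b+O_\eps(1)\qquad(L\ge1,\ |t|\ge\e^L).
\end{equation}

\subsection{A Riesz product}
We detect large values of $J_L$ by averaging it against a non-negative weight, in the spirit of the resonance method \cite{Soundararajan}. The weight will depend on $\mathcal{Q}$ alone, and its Fourier transform will be almost non-negative everywhere. No choice of the other primes can then cancel the contribution of $\mathcal{Q}$.

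Let $L$ be large and $T=\e^{C_0L}$, where $C_0$ is a large constant depending on $\kappa$. Let $\mathcal{U}$ be the set of points $\log q$, $q\in\mathcal{Q}$, that lie in $[L/4,L/2]$. It is a Poisson process on that interval with intensity $\mathrm{d}\nu=\kappa\e^uu^{-a}\dif u$. Put $\tau(u)=L^{a/2}\e^{-u/2}$. For large $L$ we have $\tau\le1$ on the interval, and
\begin{equation}\label{eq: moments}
 \int\tau^2\dif\nu\ll L,\qquad\eta\coloneqq\frac18\int\tau^4\dif\nu\le\e^{-L/5},\qquad\int\tau^k\cos(yu)\dif\nu\ll\frac{\e^L}{|y|}\quad(1\le k\le4).
\end{equation}
Consider
\[
 P(t;\xi)\coloneqq\prod_{u\in\mathcal{U}}\bigl(1+\xi\tau(u)\cos(tu)\bigr),\qquad P(t)\coloneqq P(t;1)\ge0.
\]
Let $\varphi(t)=T^{-1}\max\{1-|t|/T,0\}$. It has integral $1$ and a non-negative Fourier transform. Let $\varphi^*$ equal $\varphi$ for $|t|\ge\sqrt T$ and vanish elsewhere.

\begin{lemma}\label{lem: Riesz}
If $C_0$ is large enough, then for all large $L$ the following statements hold simultaneously with probability at least $1/2$:
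\begin{gather}
 \int P\varphi^*\le3,\qquad\sum_{u\in\mathcal{U}}\e^{-u}\ge\frac\kappa8L^{1-a},\label{eq: event 1}\\
 \int P(t)\varphi^*(t)\cos(tu)\dif t\ge\frac12\tau(u)\mathbf{1}_{\mathcal{U}}(u)-2\e^{-L}\qquad\text{for all }u\ge0.\label{eq: event 2}
\end{gather}
\end{lemma}

\begin{proof}
We use the formula $\E\prod_{u\in\mathcal{U}}\vartheta(u)=\exp\int(\vartheta-1)\dif\nu$, valid for bounded complex $\vartheta$ \cite[Chapter 3]{Kingman}. With \eqref{eq: moments} it gives $\E P(t)=1+o(1)$ uniformly for $|t|\ge\sqrt T$. By Markov's inequality, the first bound in \eqref{eq: event 1} fails with probability at most $1/3+o(1)$. The sum in the second bound has mean at least $\kappa L^{1-a}/4$ and variance $O(\e^{-L/4})$, so that bound fails with probability $o(1)$. We may likewise assume that $\#\mathcal{U}\le\e^L$.

Write $P=P^\flat+P^\sharp$, where $P^\flat$ collects the terms of $P(t;\xi)$ of degree at most $24$ in $\xi$. The function $P^\flat(t)\cos(tu)$ is a combination of exponentials $\e^{\I yt}$ with non-negative coefficients. Its constant term is at least $\tau(u)/2$ when $u\in\mathcal{U}$. Therefore
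\[
 \int P^\flat(t)\varphi(t)\cos(tu)\dif t\ge\frac12\tau(u)\mathbf{1}_{\mathcal{U}}(u).
\]
Since $|P^\flat|\le25\e^{24L}$, replacing $\varphi$ by $\varphi^*$ changes the integral by at most $\e^{-L}$ when $C_0$ is large.

It remains to show that, with probability $1-o(1)$, the Fourier transform of the real even function $\Theta=P^\sharp\varphi^*$ is at most $\e^{-L}$ in modulus everywhere. As $\Theta*\Theta$ is supported in $[-2T,2T]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: U2}
 \sup_u|\widehat\Theta(u)|^4\le4T\|\Theta*\Theta\|_2^2=4T\iiint\prod_{i=1}^4\Theta(t_i)\dif t_1\dif t_2\dif t_3,
\end{equation}
where $t_4=-t_1-t_2-t_3$. Only quadruples with $\sqrt T\le|t_i|\le T$ for all $i$ contribute. We compute the expectation from
\[
 P^\sharp(t)=\frac1{2\pi\I}\int_{|\xi|=2}\frac{P(t;\xi)}{\xi^{25}(\xi-1)}\dif\xi
\]
and
\[
 \E\prod_{i=1}^4P(t_i;\xi_i)=\exp\int\biggl(\,\prod_{i=1}^4\bigl(1+\xi_i\tau(u)\cos(t_iu)\bigr)-1\biggr)\dif\nu(u).
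\]
By \eqref{eq: moments}, the exponent is $O(L)$ for every contributing quadruple. Thus $\E\prod_iP^\sharp(t_i)\ll\e^{C_1L}$, with $C_1$ independent of $C_0$.

Call a quadruple generic if $|\sum\epsilon_it_i|\ge\sqrt T$ for every $\epsilon\in\{0,\pm1\}^4$ other than $0$ and $\pm(1,1,1,1)$. The other quadruples form a set of measure $O(T^{5/2})$. For a generic one, expanding the products of cosines shows that the exponent is $\xi_1\xi_2\xi_3\xi_4\eta+O(\e^L/\sqrt T)$. In that case
\[
 \E\prod_{i=1}^4P^\sharp(t_i)=\sum_{n\ge25}\frac{\eta^n}{n!}+O\Bigl(\frac{\e^L}{\sqrt T}\Bigr)\ll\e^{-5L}.
\]
The expectation of \eqref{eq: U2} is therefore $\ll\e^{-5L}+\e^{C_1L}/\sqrt T\ll\e^{-5L}$, provided that $C_0$ is large. Markov's inequality completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
The events in Lemma \ref{lem: Riesz} for $L=4^k$ depend on disjoint parts of $\mathcal{Q}$, so they are independent. Almost surely, infinitely many of them occur. Fix such a realization, and suppose that some system with properties (1) and (2) contains it.

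For each of these $L$ we integrate \eqref{eq: event 2}, at $u=\log x$, against the non-negative measure $x^{-1/2}\Psi((\log x)/L)\dif\psi(x)$. This measure has mass $O(\e^L)$, because $\int x^{-3/2}\dif\psi(x)$ is finite. By \eqref{eq: event 1},
\[
 \int P(t)\varphi^*(t)J_L(t)\dif t\ge\frac12\sum_{u\in\mathcal{U}}u\,\e^{-u/2}\,\Psi(u/L)\,\tau(u)-O(1)\gg L^{b}.
\]
Since $P\varphi^*\ge0$ has integral at most $3$, there is a $t$ with $\sqrt T\le|t|\le T$ and $J_L(t)\gg L^b\asymp\ML(t)^b$. For small $\eps$ and large $L$, this contradicts \eqref{eq: upper}.

Finally, a $[1/2,\beta]$-system with $\beta<1/2$ satisfies RH, and partial summation gives $\zeta(s)\ll|t|$ for $\sigma\ge\beta+\eps$, $|t|\ge1$. It therefore has properties (1) and (2). This proves Theorem \ref{th: random}.

\end{document}
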